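\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\Aug}{\operatorname{Aug}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\J}{\mathscr{J}}

\begin{document}
\title[Simple augmentation submodules: a short proof]{A short proof of the simplicity criterion for augmentation submodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shahzamanian and Steinberg gave five conditions that together are equivalent to the simplicity of the augmentation submodule of a finite transformation monoid other than a group. We prove their theorem, over every field, directly from the definitions. All five conditions are obtained by combining one observation on maps of least rank greater than one with the fact that a simple module is spanned by the orbit of any non-zero vector. Neither the structure theory nor the representation theory of finite monoids is needed.
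\end{abstract}
\maketitle

\section{Introduction}
Linear representations of finite monoids are now a working tool in several subjects, among them Markov chains~\cite{BHR} and synchronizing automata~\cite{AS,Rys,Vol}; the book~\cite{St16} gives a general account. In these applications the monoid usually comes with an action on a finite set, and the representation of interest is the linearization of that action.

To be specific, let $M$ be a monoid of self-maps of a finite set $\Omega$ and let $\F$ be a field. The vectors of $\F\Omega$ with coefficient sum zero form the augmentation submodule $\Aug(\F\Omega)$, and one would like to know when it is simple. For transitive permutation groups the answer is $2$-transitivity over $\mathbb C$ and $2$-homogeneity over $\mathbb R$ (see~\cite{ACS}), and the rational case was settled in~\cite{Dix,BGLPS}. Shahzamanian and Steinberg~\cite[Theorem~3.4]{SS} reduced the question for all other monoids to the question for groups. Their criterion asks for a constant map, a regular $\J$-class lying below all non-constant maps, simplicity for a maximal subgroup, full rank of an incidence matrix and connectedness of a graph. It has recently been used to construct new examples~\cite{Sh26}, and closely related structures occur in work on the \v{C}ern\'y conjecture~\cite{RV}.

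The only earlier proof that we know is the one in~\cite{SS}, which draws on a different source for almost every condition. The constant map comes from primitivity, the dichotomy between transitive and $0$-transitive monoids~\cite[Proposition~5.1]{St10} and a further theorem~\cite[Theorem~13.6]{St16}. The $\J$-class and the maximal subgroup come from the classification of simple modules by their apexes~\cite[Chapter~5]{St16}. The rank condition comes from a comparison of two subspaces of the dual module, and connectedness from a simplicial action on the graph. These last two steps, and the converse, also use the $\mathscr R$- and $\mathscr L$-class structure of a regular $\J$-class.

In this paper we show that all of this can be dispensed with. Take a map $a\in M$ of least rank greater than one. For any $x\in M$, the map $ax$ either collapses the image of $a$ to a point or permutes it. If the augmentation submodule is simple, then the orbit of each of its non-zero vectors spans it. Each of the five conditions follows from these two facts in a few lines. In particular, the single relation $a\in aMbMa$, valid for all non-constant $b\in M$, identifies the $\J$-class and shows at once that it is least and regular. The proof quotes no outside result, and it does not divide into cases according to the field, the size of $\Omega$ or the transitivity of the action.

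Several of the ideas have a history. That an irreducible finite matrix semigroup has a distinguished regular ($0$-)minimal ideal is classical~\cite{RZ}, and arguing with elements of least non-zero rank is standard in that setting; see~\cite{KR,St26} for recent accounts. The least rank greater than one is called the former rank in~\cite{RV}. The vector that we use to produce a constant map is a difference of characteristic vectors of two images of minimum rank, a known device in synchronization theory, cf.~\cite{AS} and~\cite[Section~7]{St10}. The linear readings of the rank and connectedness conditions underlie~\cite{SS} and~\cite{Sh26}. Our converse follows the plan of~\cite{SS}, which is the familiar test for simplicity by means of an idempotent~\cite[Section~6.2]{Gr}, although we shorten it to one paragraph. What we contribute is the direct and uniform argument.

Section~\ref{s:prelim} fixes notation. Section~\ref{s:main} contains two elementary lemmas and the proof of the theorem. Section~\ref{s:examples}, on which nothing else depends, illustrates the two directions of the argument.

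\section{Preliminaries}\label{s:prelim}
\subsection{Transformation monoids}
Let $\Omega$ be a finite set and let $M$ be a submonoid of the monoid $T_\Omega$ of all self-maps of $\Omega$, acting on the left. The rank of $m\in M$ is $\rk(m)=\abs{m\Omega}$. Clearly $\rk(xmy)\leq\rk(m)$ for all $x,y\in M$.

We say that $a$ lies below $b$ if $a\in MbM$. Two elements are $\J$-equivalent if each lies below the other, in which case they have equal rank. The $\J$-classes are partially ordered by the relation of lying below. An element $a$ is regular if $a\in aMa$, and a $\J$-class is regular if all of its elements are. We write $E(J)$ for the set of idempotents in a $\J$-class $J$, and $G_e$ for the group of units of the monoid $eMe$ when $e$ is idempotent.

The least ideal of $M$ is denoted by $I(M)$. If $M$ contains constant maps, then they form $I(M)$. Indeed, they form an ideal, and each of them lies in every ideal because $c=cm$ whenever $c$ is constant.

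\subsection{The augmentation submodule}
For a field $\F$, the action of $M$ extends linearly to the vector space $\F\Omega$ with basis $\Omega$, and it preserves the sum of the coefficients. We write
\[
V=\Aug(\F\Omega)
\]
for the submodule on which this sum is zero. It is spanned by the vectors $\alpha-\beta$ with $\alpha,\beta\in\Omega$. Consequently $mV=\Aug(\F m\Omega)$ for all $m\in M$, and $mV=0$ exactly when $m$ is constant. Recall that a non-zero module for a monoid $N$ is simple if and only if it is spanned by $Nv$ for each of its non-zero vectors $v$.

\subsection{Incidence matrices and graphs}
Let $E$ be a non-empty set of idempotents of $M$. Its kernel classes are the sets $f^{-1}f\omega$ with $f\in E$ and $\omega\in\Omega$. Let $A(E)$ be their incidence matrix over $\F$: the entry in row $\omega\in\Omega$ and column $B$ is $1$ if $\omega\in B$ and is $0$ otherwise. Let $\Gamma(E)$ be the graph on $\Omega$ in which two distinct points are adjacent when some $f\in E$ fixes both.

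\section{The proof of the characterization}\label{s:main}
From now on $\abs{\Omega}>1$ and $\F$ is an arbitrary field. The first lemma restates two combinatorial conditions in terms of $V$.

\begin{lem}\label{l:dictionary}
Let $E$ be a non-empty set of idempotents of $M$.
\begin{enumerate}
\item[(a)] The matrix $A(E)$ has rank $\abs{\Omega}$ if and only if no non-zero vector of $V$ is annihilated by every $f\in E$.
\item[(b)] The graph $\Gamma(E)$ is connected if and only if $\sum_{f\in E}fV=V$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) A linear relation among the rows of $A(E)$ is a vector $v\in\F\Omega$ whose coefficients sum to zero over each class $f^{-1}f\omega$. That sum is the coefficient of $f\omega$ in $fv$. So the relations are the vectors annihilated by every $f\in E$, and these lie in $V$ because $f$ preserves coefficient sums.

(b) The image of an idempotent is its set of fixed points, so $\sum_{f\in E}fV$ is spanned by the vectors $\alpha-\beta$ with $\alpha,\beta$ adjacent. If $\Gamma(E)$ is connected, summing along paths gives every difference of two points. If not, the coefficient sum over one component vanishes on these vectors but not on $V$.
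\end{proof}

The identity map is not constant, so there is a least rank greater than one among the elements of $M$. Let $K$ be the set of elements of that rank. Multiplication does not increase rank, so every non-constant element of $MKM$ belongs to $K$.

\begin{lem}\label{l:permute}
Let $a\in K$ and $x\in M$, and suppose that $axa$ is not constant. Then $ax$ permutes $a\Omega$, and $(ax)^ka=a$ for some $k\geq 1$.
\end{lem}

\begin{proof}
The set $axa\Omega$ is contained in $a\Omega$ and has the same size, as $axa\in K$. So $ax$ permutes $a\Omega$, and we take $k$ to be the order of this permutation.
\end{proof}

We can now prove the theorem. The graph in its last condition is the one called $\Gamma(M)$ in~\cite{SS}.

\begin{thm}[Shahzamanian and Steinberg]\label{t:main}
Suppose that $M\leq T_\Omega$ is not a group. Then $V=\Aug(\F\Omega)$ is a simple $\F M$-module if and only if all of the following are true:
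\begin{enumerate}
\item some element of $M$ is constant;
\item among the $\J$-classes in $M\setminus I(M)$ there is exactly one minimal class $J$, and it is regular;
\item $\Aug(\F e\Omega)$ is simple over $\F G_e$ for each $e\in E(J)$;
\item the incidence matrix $A(E(J))$ has rank $\abs{\Omega}$ over $\F$;
\item $\Gamma(E(J))$ is connected.
\end{enumerate}
\end{thm}

\begin{proof}
Assume that $V$ is simple, so that $Mv$ spans $V$ whenever $0\neq v\in V$. A non-constant map does not annihilate $V$. Hence
\begin{equation}\label{e:detect}
\text{if $b\in M$ is non-constant and $0\neq v\in V$, then $bMv\neq\{0\}$.}
\end{equation}
Let $a$ be any element of $K$.

\smallskip
(1) Suppose that $M$ has no constant map. Put $S=a\Omega$ and $s=\sum_{\omega\in S}\omega$, and let $m\in M$. For every $x\in M$, both $ax$ and $axm$ permute $S$ by Lemma~\ref{l:permute}, and so
\[
ax(s-ms)=s-s=0.
\]
Since $s-ms\in V$, it follows from \eqref{e:detect} that $ms=s$. Thus $S\subseteq mS$, and so $mS=S$. This holds for all $m$, so $\Aug(\F S)$ is a non-zero submodule of $V$, which forces $S=\Omega$. But then every $m\in M$ is a permutation and $M$ is a group, contrary to hypothesis.

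\smallskip
(2) By (1), $M\setminus I(M)$ is the set of non-constant maps in $M$. Let $b$ be one of them and choose $v\in V$ with $av\neq0$. Two applications of \eqref{e:detect} give $y,x\in M$ with $byav\neq 0$ and $axbyav\neq0$. So $a(xby)a$ is not constant, and Lemma~\ref{l:permute} gives
\[
a=(axby)^ka\in aMbMa.
\]
Thus every $a\in K$ is regular and lies below every non-constant element. As $\J$-equivalent elements have equal rank, $K$ is a regular $\J$-class and is the least one in $M\setminus I(M)$. So (2) holds with $J=K$.

\smallskip
(3) Let $e\in E(J)$ and let $v$ be a non-zero vector of $eV=\Aug(\F e\Omega)\neq 0$. Since $Mv$ spans $V$, the vectors $exv=exev$ with $x\in M$ span $eV$. If $exev\neq0$, then $exe$ is not constant, so Lemma~\ref{l:permute} gives $(exe)^k=(ex)^ke=e$, and hence $exe\in G_e$. Therefore $G_ev$ spans $eV$.

\smallskip
For the last two conditions, note that each $b\in J$ can be written as $b=bzb$ with $z\in M$. The elements $zb$ and $bz$ are then idempotents $\J$-equivalent to $b$, so they belong to $E(J)$.

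\smallskip
(4) Let $0\neq v\in V$. By \eqref{e:detect} there is $b\in aM$ with $bv\neq0$. Then $b\in J$, and $(zb)v\neq0$ because $b(zb)v=bv$. Apply Lemma~\ref{l:dictionary}(a).

\smallskip
(5) Since $aV\neq0$, the subspaces $bV$ with $b\in Ma$ span $V$. If such a subspace is non-zero, then $b\in J$ and $bV=(bz)bV\subseteq(bz)V$. Apply Lemma~\ref{l:dictionary}(b).

\smallskip
Conversely, assume (1)--(5), fix $e\in E(J)$, and let $W$ be a non-zero submodule of $V$. Every $f\in E(J)$ has the form $f=xey$ with $x,y\in M$. By (4) and Lemma~\ref{l:dictionary}(a), some such $f$ has $fW\neq0$, and so $eW\supseteq eyW\neq0$. Now $eW$ is an $\F G_e$-submodule of $eV$, so (3) gives $eV=eW\subseteq W$. Hence $fV\subseteq xeV\subseteq W$ for every $f=xey\in E(J)$. By (5) and Lemma~\ref{l:dictionary}(b), $W=V$.
\end{proof}

\begin{rmk}\label{r:converse}
The last paragraph uses (3) for just one idempotent $e$, and uses nothing about $E(J)$ beyond (4), (5) and the inclusion $E(J)\subseteq MeM$. It therefore proves a little more. Let $e\in M$ be any idempotent for which $\Aug(\F e\Omega)$ is simple over $\F G_e$. If $MeM$ contains a non-empty set $E$ of idempotents such that $A(E)$ has rank $\abs{\Omega}$ and $\Gamma(E)$ is connected, then $V$ is simple.
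\end{rmk}

\section{An example and a counterexample}\label{s:examples}
Remark~\ref{r:converse} allows one to establish simplicity without first determining $J$. As an instance we recover~\cite[Theorem~4.2(1)]{SS}, using the same idempotents as are used there.

\begin{example}
Let $M$ consist of the simplicial self-maps of a connected simplicial complex with vertex set $\Omega$. It contains every map whose image lies in an edge. For each ordered edge $(\alpha,\beta)$, let $f_{\alpha\beta}$ fix $\alpha$ and send all other vertices to $\beta$, and let $E$ be the set of these idempotents. Fix $e=f_{\gamma\delta}\in E$. Then $f_{\alpha\beta}=xey$, where $y$ sends $\alpha$ to $\gamma$ and all else to $\delta$, and $x$ sends $\gamma$ to $\alpha$ and all else to $\beta$. So $E\subseteq MeM$. The module $\Aug(\F e\Omega)$ is one-dimensional, every singleton is a kernel class of $E$, and $\Gamma(E)$ is the $1$-skeleton of the complex. Hence $V$ is simple over every field.
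\end{example}

The standard example of a primitive monoid without a constant map (cf.~\cite{ACS}) shows the vector $s-ms$ from the proof of (1) at work.

\begin{example}
Let $\Omega=(\mathbb Z/3\mathbb Z)^2$, viewed as a grid, and let $M$ consist of the maps that carry each row and each column onto a row or a column. No element of $M$ is constant. The map $a(i,j)=(0,i+j)$ belongs to $M$ and carries every row and column bijectively onto the row $S=\{0\}\times\mathbb Z/3\mathbb Z$. Let $s$ be the sum of the points of $S$ and let $m(i,j)=(i+1,j)$. Then $s-ms$ is a non-zero vector of $V$ annihilated by $aM$, whereas $aV\neq0$. So it generates a proper non-zero submodule of $V$, whatever the field.
\end{example}

\begin{thebibliography}{99}

\bibitem{ACS}
J.~Ara\'ujo, P.~J. Cameron and B.~Steinberg, \emph{Between primitive and $2$-transitive: synchronization and its friends}, EMS Surv. Math. Sci. \textbf{4} (2017), 101--184.

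\bibitem{AS}
F.~Arnold and B.~Steinberg, \emph{Synchronizing groups and automata}, Theoret. Comput. Sci. \textbf{359} (2006), 101--110.

\bibitem{BGLPS}
J.~Bamberg, M.~Giudici, M.~W. Liebeck, C.~E. Praeger and J.~Saxl, \emph{The classification of almost simple $3/2$-transitive groups}, Trans. Amer. Math. Soc. \textbf{365} (2013), 4257--4311.

\bibitem{BHR}
P.~Bidigare, P.~Hanlon and D.~Rockmore, \emph{A combinatorial description of the spectrum for the Tsetlin library and its generalization to hyperplane arrangements}, Duke Math. J. \textbf{99} (1999), 135--174.

\bibitem{Dix}
J.~D. Dixon, \emph{Permutation representations and rational irreducibility}, Bull. Austral. Math. Soc. \textbf{71} (2005), 493--503.

\bibitem{Gr}
J.~A. Green, \emph{Polynomial representations of $\mathrm{GL}_n$}, Lecture Notes in Math. 830, Springer, 1980.

\bibitem{KR}
S.~Kiefer and A.~Ryzhikov, \emph{The asymptotic size of finite irreducible semigroups of rational matrices}, arXiv:2601.01236 (2026).

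\bibitem{RZ}
J.~Rhodes and Y.~Zalcstein, \emph{Elementary representation and character theory of finite semigroups and its application}, in: Monoids and semigroups with applications (Berkeley, 1989), World Scientific, 1991, 334--367.

\bibitem{RV}
E.~Rodaro and R.~Venturi, \emph{On the structure of possible minimal counterexamples to the \v{C}ern\'y conjecture}, arXiv:2612.02285 (2026).

\bibitem{Rys}
I.~K. Rystsov, \emph{Primitive and irreducible automata}, Cybernet. Systems Anal. \textbf{51} (2015), 506--513.

\bibitem{Sh26}
M.~H. Shahzamanian, \emph{Simplicity of augmentation submodules in monoids with $0$-minimal ideals of rank greater than two}, arXiv:2601.08546 (2026).

\bibitem{SS}
M.~H. Shahzamanian and B.~Steinberg, \emph{Simplicity of augmentation submodules for transformation monoids}, arXiv:1804.10943 (2018).

\bibitem{St10}
B.~Steinberg, \emph{A theory of transformation monoids: combinatorics and representation theory}, Electron. J. Combin. \textbf{17} (2010), \#R164.

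\bibitem{St16}
B.~Steinberg, \emph{Representation theory of finite monoids}, Universitext, Springer, 2016.

\bibitem{St26}
B.~Steinberg, \emph{A short proof of a bound on the size of finite irreducible semigroups of rational matrices}, arXiv:2601.03206 (2026).

\bibitem{Vol}
M.~V. Volkov, \emph{Synchronization of finite automata}, Russian Math. Surveys \textbf{77} (2022), 819--891.

\end{thebibliography}

\end{document}
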